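\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\bU}{\bar U}
\newcommand{\algT}{{\sc AlgT}}
\newcommand{\algE}{{\sc AlgE}}

\title{A Simple $O(n^4)$-Time Algorithm for Minimum Energy Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A processor with nothing to do can either stay on, at a cost of one per time
unit, or be suspended and later restarted, at a fixed cost $L$. Given $n$
preemptive jobs with release times and deadlines, the task is to find a
feasible schedule of minimum cost. Baptiste, Chrobak and D\"urr proved that
this can be done in time $O(n^5)$, and in time $O(n^4)$ if all jobs have unit
length. Their proof combines three dynamic programs. We give a short,
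self-contained proof of both bounds. It uses a single table, into which jobs
are inserted as sequences of unit jobs. The resulting algorithm is also
faster: it runs in time $O(n^4)$ for arbitrary job lengths and arbitrary~$L$.
\end{abstract}


\section{Introduction}

\paragraph{Power-down mechanisms.}
Suspending an idle processor saves energy, but restarting it has a price.
A scheduler that has some freedom in timing its jobs should therefore try to
gather the idle time into a few long periods.

\paragraph{The scheduling problem.}
In the basic model, denoted $1|r_j;\mathrm{pmtn}|E$, one processor must execute
$n$ preemptive jobs, each between its release time and its deadline. The
processor spends one unit of energy in each time unit when it is on, and $L$
units on each wake-up. The total is to be minimized.

Irani and Pruhs~\cite{IP} asked whether this problem has a polynomial-time
algorithm. Baptiste~\cite{Bap} gave one, with running time $O(n^7)$, for unit
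jobs and $L=1$. Baptiste, Chrobak and D\"urr~\cite{BCD} answered the question
in full, with running time $O(n^5)$ in general and $O(n^4)$ for unit jobs.
Their proof has one dynamic program for unit jobs, a second one with two
mutually recursive tables for long jobs, and a third one for general $L$.
Later papers still quote the $O(n^5)$ bound~\cite{AKK,Bid}, and we know of no
simpler proof of it.

\paragraph{Our results.}
We show that $1|r_j;\mathrm{pmtn}|E$ can be solved in time $O(n^4)$
(Theorem~\ref{thm:main}). This implies both bounds of~\cite{BCD}, and it
improves the general one by a factor of $n$. The proof rests on one recurrence,
which describes the effect of adding a unit job. Long jobs and general $L$
need no further analysis of the structure of optimal schedules.

Section~\ref{sec:prelim} defines the table and Section~\ref{sec:idea} explains
the approach. We derive the recurrence in Section~\ref{sec:unit}, apply it to
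long jobs in Section~\ref{sec:long}, and compute the minimum energy in
Section~\ref{sec:energy}.

\paragraph{Other relevant work.}
We use no result of \cite{Bap} or \cite{BCD}, but we do use their ideas.
Splitting a schedule at the slot of the least urgent job, and counting the idle
periods at both ends of a partial schedule, come from~\cite{Bap}. Tabulating
the farthest time reachable with a given number of gaps comes from~\cite{BCD}.
Our Lemmas~\ref{lem:max} and~\ref{lem:insert} are versions of their first
frugality condition and of their partitioning lemma and recurrence for unit
jobs, and Lemma~\ref{lem:fill} takes the place of their compression and
expansion lemmas. A chain of moves like the one in Lemma~\ref{lem:fill} also
appears in~\cite{CGLN}. The authors of~\cite{BCD} note that their unit-job
table is monotone, and that cutting jobs into units gives a pseudo-polynomial
algorithm. The new ingredients here are a form of the recurrence that can be
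iterated on identical units, an amortized analysis of this iteration, and the
treatment of $L$ by one extra job.

Faster approximation algorithms for one processor are given in~\cite{ISG,AKK}.
For several processors, constant-factor approximations are
known~\cite{AGKK,AKK}, and Bidlingmaier~\cite{Bid} has recently shown that the
exact problem is NP-hard.


\section{Preliminaries}
\label{sec:prelim}

\paragraph{Schedules and energy.}
For an integer $t$, \emph{slot} $t$ is the interval $[t,t+1)$. Job $j$ has an
integer release time $r_j$, deadline $d_j$ and length $p_j\ge1$. A
\emph{schedule} gives each job $j$ exactly $p_j$ slots in $[r_j,d_j)$, using no
slot twice. Used slots are \emph{busy} and the others are \emph{idle}. An idle
period of length $\ell$ costs $\min\{\ell,L\}$, where $L>0$. As in~\cite{BCD},
we ignore the energy of the busy slots and of the first wake-up, which is the
same for all schedules. Thus
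\[
  E(S)\;=\;\sum_I \min\{|I|,L\},
\]
where $I$ ranges over the maximal idle intervals between the first and the last
busy slot of $S$. Arithmetic operations and comparisons take unit time.

\paragraph{Simplifying assumptions.}
We number the jobs so that $d_1\le\dots\le d_n$. Release times and deadlines
need not be distinct. We use one classical fact (see~\cite{Horn}), and only
for input and output: if the jobs can be scheduled in a given set of slots,
then a schedule is obtained by giving each of these slots, from left to right,
to a released unfinished job with the earliest deadline. When the slots form
$O(n)$ intervals, this takes time $O(n^2)$. In particular, we can test whether
the instance is \emph{feasible}, that is, has a schedule, and we assume that
it is.

A feasible instance has a \emph{greedy} schedule, one that is never idle while
a released job is unfinished. (Take a schedule that minimizes the sum of the
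busy slots.) Each maximal busy interval of a greedy schedule starts at a
release time.

\paragraph{Runs.}
We regard job $j$ as $p_j$ unit jobs with release time $r_j$ and deadline
$d_j$. Let $J$ be a feasible set of unit jobs. For integers $a\le t$, a
\emph{$J$-run on $[a,t)$} is a schedule, within $[a,t)$, of exactly those jobs
of $J$ that are released in $[a,t)$. The \emph{gaps} of a schedule within
$[a,t)$ are the maximal idle subintervals of $[a,t)$, including any that touch
$a$ or $t$. The empty run on $[a,a)$ has no gaps. Runs on $[a,b)$ and $[b,t)$,
with $h$ and $h'$ gaps, concatenate to a run on $[a,t)$ with at most $h+h'$
gaps.

\paragraph{The table.}
A \emph{horizon} for $J$ is an integer $D$ such that all deadlines in $J$ are
at most $D$. The \emph{table} of $J$ with horizon $D$ is defined, for integers
$a$ and $g\ge0$, by
\[
  U(a,g)\;=\;\max\bigl\{\,t\le\max\{a,D\}\;:\;
   \text{some $J$-run on $[a,t)$ has at most $g$ gaps}\,\bigr\}.
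\]
A run attaining this maximum \emph{realizes} $U(a,g)$. The values
$U(a,\cdot)$ form \emph{row} $a$, and they are non-decreasing in $g$. We need
two elementary facts.

\begin{lemma}[maximality]\label{lem:max}
No job of $J$ is released at time $U(a,g)$.
\end{lemma}

\begin{proof}
Suppose that a job is released at $b=U(a,g)$. Take a greedy schedule of the
jobs released at $b$ or later. Its first maximal busy interval is $[b,e)$ for
some $e$ with $b<e\le D$. Since slot $e$ is idle, this interval holds a
$J$-run without gaps. Appending it to a run that realizes $U(a,g)$ gives
$U(a,g)\ge e$, a contradiction.
\end{proof}

\begin{lemma}[filling]\label{lem:fill}
Let $K$ be a set of unit jobs that can be scheduled within $[a,t)$. Let $S$
schedule all but $m$ of them within $[a,t)$, and suppose that the omitted jobs
have deadlines at least $t$. Then $K$ can be scheduled in the busy slots of $S$
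together with the last $m$ idle slots of $S$ in $[a,t)$. This schedule has no
more gaps than $S$.
\end{lemma}

\begin{proof}
We add the omitted jobs one at a time. Let $j$ be one of them. Since
$|K|\le t-a$, some slot of $[a,t)$ is idle; let $z$ be the last one. If
$r_j\le z$, put $j$ in slot $z$. Otherwise, consider $j$ and the $t-z-1$ jobs in
slots $z+1,\dots,t-1$. They are not all released after $z$, because $t-z$ jobs
do not fit into $[z+1,t)$. So some job in a slot $z'>z$ is released at $z$ or
earlier. Move it to $z$, and repeat with $z'$, which is now the last idle slot.
As this slot moves to the right, $j$ is eventually placed. The net effect is
that the last idle slot has become busy, which shortens or removes the last
gap.
\end{proof}


\section{Main Idea}
\label{sec:idea}

This section is informal and is not needed for the proofs.

\paragraph{Unit jobs.}
We add jobs in order of deadlines. Picture the entries of a row as tokens on
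the time axis. A new unit job pushes each token that lies in its window one
slot forward. If token $h$ lands on a release time $y$, then its run can be
continued by any run that starts at $y$, so each token $g\ge h$ may advance to
$U(y,g-h)$. We call this a \emph{jump}. We will see that nothing else happens.

\paragraph{Arbitrary jobs.}
A job of length $p$ repeats this step $p$ times. Between jumps the tokens move
at the same speed, so we can skip directly to the next jump. Tokens never move
backwards, not even when we pass to the next job. Hence each of the $O(n^2)$
tokens lands on each release time at most once \emph{during the whole
algorithm}. This gives $O(n^3)$ jumps, each taking time $O(n)$.

\paragraph{Energy.}
Staying on while idle amounts to executing a dummy job that is always
available. We insert such a job last, and observe how much of it is needed for
each number of gaps.


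\section{Counting Gaps for Unit Jobs}
\label{sec:unit}

To add a job, we first move the horizon to its deadline and then insert it.

\begin{lemma}[horizon]\label{lem:horizon}
Let $U$ and $U'$ be the tables of $J$ with horizons $D\le D'$, and let $\rho$ be
the latest release time in $J$ (or $-\infty$ if $J$ is empty). Then
\[
 U'(a,g)\;=\;
 \begin{cases}
   D' & \text{if $a\le D'$, $g\ge1$ and $U(a,g-1)>\rho$,}\\
   U(a,g) & \text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
If the three conditions hold, extend a run that realizes $U(a,g-1)$ by idle
slots up to $D'$. This gives $U'(a,g)=D'$.

Clearly $U'(a,g)\ge U(a,g)$. It remains to show that the three conditions hold
whenever $t=U'(a,g)>U(a,g)$. In that case $\max\{a,D\}<t\le D'$. A run that
realizes $U'(a,g)$ therefore ends with a gap $[t',t)$, where
$t'\le\max\{a,D\}$; in particular $g\ge1$. This run executes all jobs released
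at $a$ or later, and it does so within $[a,t')$. Hence $t'>\rho$, and deleting
the last gap shows that $U(a,g-1)\ge t'$.
\end{proof}

\begin{lemma}[insertion]\label{lem:insert}
Let $j\notin J$ be a unit job with release time $r$ and deadline $D$, such that
$J'=J\cup\{j\}$ is feasible. Let $U$ and $U'$ be the tables of $J$ and $J'$ with
horizon $D$, and let $T$ be a set of integers containing all release times of
$J$. Rows $a>r$ are the same in $U$ and $U'$.

For $a\le r$, write $u_g=U(a,g)$ and call $g$ \emph{active} if $r\le u_g<D$. If
$g$ is not active then $U'(a,g)=u_g$. If $g$ is active then
\begin{equation}\label{eq:rec}
 U'(a,g)\;=\;\max\Bigl(\{u_g+1\}\cup
   \bigl\{\,U(u_h+1,\,g-h)\;:\;h\le g\text{ is active and }u_h+1\in T\,\bigr\}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A run that starts after $r$ does not involve $j$, which proves the first claim.
Fix $a\le r$.

\smallskip\noindent\emph{Feasibility.}
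We show that the stated values are attained. If $u_g<r$, a run that realizes
$u_g$ is also a $J'$-run. If $u_g=D$, we add $j$ to such a run by
Lemma~\ref{lem:fill}. The lemma applies because the jobs of $J'$ released in
$[a,D)$ can be scheduled within $[a,D)$.

Now let $h\le g$ be active. Take a run that realizes $u_h$, put $j$ in slot
$u_h$, and continue with any $J$-run that starts at $u_h+1$, possibly the empty
one. By Lemma~\ref{lem:max}, no job of $J$ is released at $u_h$, so the result
is a $J'$-run. This gives all the terms in~(\ref{eq:rec}).

\smallskip\noindent\emph{Optimality.}
Let $t=U'(a,g)$. We may assume that $t>u_g$, and we must show that $g$ is
active and that $t$ is at most the right-hand side of~(\ref{eq:rec}). A run
that realizes $U'(a,g)$ contains $j$, for otherwise it would be a $J$-run.
Among these runs, choose $S$ so that the slot $x$ of $j$ is as late as
possible.

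No job released at $x$ or earlier is executed after $x$, since we could swap it
with $j$. So $S$ consists of a $J$-run $S_1$ on $[a,x)$, the job $j$, and a
$J$-run $S_2$ on $[x+1,t)$, and no job of $J$ is released at $x$. Let $h$ be the
number of gaps of $S_1$. Then $S_2$ has at most $g-h$ gaps, and $u_h\ge x$.

We claim that $u_h=x$. Suppose that $u_h\ge x+1$, and restrict a run that
realizes $u_h$ to $[a,x+1)$. The restriction has at most $h$ gaps. Let $K$ be
the set of jobs of $J$ released in $[a,x+1)$. The jobs of $K$ omitted by the
restriction were executed after slot $x$, so their deadlines exceed $x+1$.
Also, $S_1$ schedules $K$ within $[a,x+1)$. Lemma~\ref{lem:fill} now gives a
$J$-run on $[a,x+1)$ with at most $h$ gaps. Appending $S_2$ to it shows that
$u_g\ge t$, a contradiction.

Thus $r\le x=u_h\le u_g<t\le D$, so $h$ and $g$ are active. If $t=x+1$, then
$t\le u_g+1$ and we are done. Otherwise slot $x+1$ is busy, for if a gap
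started there, we could move $j$ to its last slot without increasing the number
of gaps. The job in slot $x+1$ belongs to $S_2$, so it is released at $x+1$.
Hence $u_h+1\in T$, and $S_2$ shows that $t\le U(u_h+1,g-h)$.
\end{proof}


\section{Counting Gaps for Arbitrary Jobs}
\label{sec:long}

Let $T$ be the set of all release times and deadlines of the instance. For
$t<\max T$, let $\nxt(t)$ be the smallest element of $T$ greater than $t$.

\paragraph{Algorithm \algT.}
The algorithm keeps an array $\bU(a,g)$, for $a\in T$ and $g=0,\dots,n$.
Initially $\bU(a,g)=a$. For $k=1,\dots,n$, \emph{phase} $k$ consists of two
steps.
\begin{description}
\item[Step 1.] For each $a\in T$ with $a\le d_k$, and for $g=n,n-1,\dots,1$:
  if $\bU(a,g-1)>r_j$ for all $j<k$, set $\bU(a,g)\leftarrow d_k$.
\item[Step 2.] For each $a\in T$ with $a\le r_k$, set $q\leftarrow0$, and repeat
  the following \emph{round} until $q=p_k$.
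  \begin{enumerate}
  \item[(i)] Let $A=\{h: r_k\le\bU(a,h)<d_k\}$. Let $\delta$ be the smallest of
    $p_k-q$ and the numbers $\nxt(\bU(a,h))-\bU(a,h)$ for $h\in A$.
  \item[(ii)] Set $q\leftarrow q+\delta$. For each $h\in A$, let
    $y_h=\bU(a,h)+\delta$ and set $\bU(a,h)\leftarrow y_h$.
  \item[(iii)] For each $h\in A$ with $y_h\in T$, perform a \emph{jump}: for all
    $g\in A$ with $g\ge h$, set
    \[ \bU(a,g)\leftarrow\max\{\bU(a,g),\,\bU(y_h,g-h)\}. \]
  \end{enumerate}
\end{description}

\begin{lemma}[correctness of \algT]\label{lem:correct}
Before and after each round for row $a$ in phase $k$, this row of $\bU$ agrees
with the table of jobs $1,\dots,k-1$ and $q$ units of job $k$, with horizon
$d_k$. After phase $k$, all of $\bU$ agrees with the table of jobs $1,\dots,k$
with horizon $d_k$.
\end{lemma}

\begin{proof}
We use induction. The initial array agrees with the table of the empty set with
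horizon $\min T$. By Lemma~\ref{lem:horizon}, Step~1 moves the horizon to $d_k$.
By Lemma~\ref{lem:insert}, rows after $r_k$ do not depend on the number of
units of job $k$. So these rows are correct throughout Step~2, and they include
all rows $y_h$ read in~(iii).

It remains to see that a round has the same effect on row $a$ as $\delta$
applications of Lemma~\ref{lem:insert}. At the start, $A$ is the set of active
indices. By the choice of $\delta$, in the first $\delta-1$ applications no
active $h$ has $u_h+1\in T$. Each of these applications therefore just adds $1$
to the active entries. Since $d_k\in T$, it also leaves the set of active
indices unchanged. The last application adds $1$ again, which completes~(ii),
and takes the maximum in~(\ref{eq:rec}), which is~(iii).
\end{proof}

\begin{theorem}\label{thm:table}
Algorithm \algT\ computes the entries $U(a,g)$, for $a\in T$ and $g\le n$, of the
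table of all jobs with horizon $d_n$. It can be implemented in time $O(n^4)$.
\end{theorem}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}. No entry of $\bU$ ever decreases. A jump
happens only when an entry $\bU(a,h)$ has just increased to a value $y\in T$.
So, over all phases, there is at most one jump for each triple $(a,h,y)$. This
makes $O(n^3)$ jumps, each taking time $O(n)$.

A round without a jump has $\delta=p_k-q$, so it is the last round for its pair
$(k,a)$. Hence there are $O(n^3)$ rounds. Apart from its jumps, a round takes
time $O(n)$, provided that each entry keeps a pointer to its successor in the
sorted list $T$. These pointers only move forward, at a total cost of $O(n^3)$.
Step~1 takes time $O(n^2)$ per phase.
\end{proof}

\paragraph{Recovering the runs.}
The proofs above construct a realizing run for each entry. We describe it by a
linked list of its idle intervals. Such lists change in only three ways. Step~1
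appends an idle interval to the list of $\bU(a,g-1)$. A jump that increases an
entry concatenates the list that $\bU(a,h)$ had at the start of the round with
the list of $\bU(y_h,g-h)$. Finally, in each round for row $a$, the entries of
this row that already equal $d_k$ lose their last $\delta$ idle slots
(Lemma~\ref{lem:fill}).

We do not perform these operations at once. For each of them we store a record
of constant size that points to the records of its operands, and at the end we
evaluate only the run that we want. There are $O(n^4)$ records, and each
operation takes amortized constant time. No record is evaluated twice, because
in a jump the first operand is built from rows before $y_h$ and the second from
rows $y_h$ and later. So the idle slots of the run are found in time $O(n^4)$.
The earliest-deadline rule then assigns the jobs to the other slots.


\section{Minimizing the Energy}
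\label{sec:energy}

Let $\alpha=\min_j r_j-\lceil L\rceil$ and $\omega=d_n+\lceil L\rceil$. We add a
\emph{padding job} $n+1$ with
\[
  r_{n+1}=\alpha,\qquad d_{n+1}=\omega,\qquad
  p_{n+1}=\omega-\alpha-\sum_{j\le n}p_j .
\]
The extended instance is feasible, since the padding job exactly fills the
slots of $[\alpha,\omega)$ that a schedule of jobs $1,\dots,n$ leaves idle. Let
$q_g$ be the least $q\le p_{n+1}$ such that jobs $1,\dots,n$ and $q$ units of
padding have a run on $[\alpha,\omega)$ with at most $g$ gaps. It exists because
for $q=p_{n+1}$ there are no gaps.

\begin{lemma}[padding]\label{lem:pad}
The minimum energy of jobs $1,\dots,n$ equals
$\min_{0\le g\le n+1}(q_g+Lg)-2L$. An optimal schedule is obtained by deleting
the padding from a run that attains this minimum.
\end{lemma}

\begin{proof}
View a schedule $S$ of jobs $1,\dots,n$ as a run on $[\alpha,\omega)$. Its first
and last gaps have length at least $L$. So if a gap of length $\ell$ costs
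$\min\{\ell,L\}$, the total cost of the gaps is $E(S)+2L$.

Given $S$, fill all gaps shorter than $L$ with padding. If this takes $q$ units
and leaves $g$ gaps, then $E(S)+2L=q+Lg\ge q_g+Lg$.

Conversely, take a run with $q_g$ units of padding and at most $g$ gaps, and
delete the padding to get a schedule $S$. At most $g$ gaps of $S$ contain a gap
of the run, and each of them costs at most $L$. The other gaps of $S$ consist of
deleted padding, so together they cost at most $q_g$. Thus
$E(S)+2L\le q_g+Lg$.

Finally, a greedy schedule of jobs $1,\dots,n$ has at most $n$ maximal busy
intervals, and so at most $n+1$ gaps in $[\alpha,\omega)$. Hence $q_{n+1}=0$, and
values $g>n+1$ cannot improve the minimum.
\end{proof}

\paragraph{Algorithm \algE.}
Run \algT\ on the extended instance. While Step~2 of the last phase processes
row $\alpha$, inspect this row before and after each round. For each
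$g=0,\dots,n+1$, let $\bar q_g$ be the value of $q$ at the first inspection at
which $\bU(\alpha,g)=\omega$. Choose $g$ minimizing $\bar q_g+Lg$, recover the run
that realized $\bU(\alpha,g)$ at that inspection, and output it without the
padding.

\begin{theorem}\label{thm:main}
Algorithm \algE\ computes an optimal schedule for $1|r_j;\mathrm{pmtn}|E$, for
arbitrary job lengths and arbitrary $L$, in time $O(n^4)$.
\end{theorem}

\begin{proof}
By definition, $q_g$ is the least $q$ for which $U(\alpha,g)=\omega$ in the table
of jobs $1,\dots,n$ and $q$ units of padding, with horizon $\omega$. By
Lemma~\ref{lem:correct}, each inspection sees row $\alpha$ of this table for the
current $q$. As shown in the proof of that lemma, an entry can reach $\omega$
only with the last unit of a round. Therefore $\bar q_g=q_g$, and the output is
optimal by Lemma~\ref{lem:pad}. The running time follows from
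Theorem~\ref{thm:table} and the paragraph after it, applied to $n+1$ jobs.
\end{proof}


\section{Final Comments}

Baptiste, Chrobak and D\"urr~\cite{BCD} asked whether their running times can be
improved. Theorem~\ref{thm:main} does so for jobs of arbitrary length, which now
have the same bound as unit jobs. If only the optimal value is needed, the
records can be dropped and the algorithm uses $O(n^2)$ space.

We do not know whether $O(n^4)$ can be improved, even for unit jobs. Everything
in \algT\ other than the jumps and the scans of a row in each round takes time
$O(n^3)$, so a natural approach would be to speed up these two operations on
rows.


\begin{thebibliography}{9}

\bibitem{AGKK}
A.~Antoniadis, N.~Garg, G.~Kumar, and N.~Kumar.
Parallel machine scheduling to minimize energy consumption.
In \emph{Proc.\ SODA}, 2020. arXiv:1909.13345.

\bibitem{AKK}
A.~Antoniadis, G.~Kumar, and N.~Kumar.
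Skeletons and minimum energy scheduling.
In \emph{Proc.\ ISAAC}, 2021. arXiv:2107.07800.

\bibitem{Bap}
P.~Baptiste.
Scheduling unit tasks to minimize the number of idle periods: a polynomial time
algorithm for offline dynamic power management.
In \emph{Proc.\ SODA}, pages 364--367, 2006.

\bibitem{BCD}
P.~Baptiste, M.~Chrobak, and C.~D\"urr.
Polynomial-time algorithms for minimum energy scheduling.
\emph{ACM Transactions on Algorithms}, 8(3), 2012. arXiv:0908.3505.

\bibitem{Bid}
G.~A. Bidlingmaier.
Minimum-energy scheduling with wake-up costs: online equivalence and offline
complexity. arXiv:2612.08972, 2026.

\bibitem{CGLN}
M.~Chrobak, M.~Golin, T.-W. Lam, and D.~Nogneng.
Scheduling with gaps: new models and algorithms. arXiv:1410.7092.

\bibitem{Horn}
W.~A. Horn.
Some simple scheduling algorithms.
\emph{Naval Research Logistics Quarterly}, 21:177--185, 1974.

\bibitem{IP}
S.~Irani and K.~R. Pruhs.
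Algorithmic problems in power management.
\emph{ACM SIGACT News}, 36(2):63--76, 2005.

\bibitem{ISG}
S.~Irani, S.~K. Shukla, and R.~K. Gupta.
Algorithms for power savings.
In \emph{Proc.\ SODA}, pages 37--46, 2003.

\end{thebibliography}

\end{document}
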